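\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\St}{\mathcal{A}}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\BSpin}{\mathit{BSpin}}
\newcommand{\half}{[\tfrac12]}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Hom}{Hom}
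\DeclareMathOperator{\scal}{scal}

\begin{document}
\title{A direct proof of the Joachim-Schick theorem on the
Gromov-Lawson-Rosenberg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^n$ be a connected closed spin manifold with fundamental group $\Gamma$
and vanishing index $\alpha(M)\in KO_n(C^*_{red}\Gamma)$. Joachim and Schick
showed that $M$ carries a metric with $\scal>0$ if
$n\ge\max(\dim B\Gamma-4,5)$ and the assembly map is injective in degree $n$.
Nearly all the work in their proof is done by a theorem of Stolz and Jung. We
give a proof which uses neither that theorem nor Stolz's solution of the simply
connected case.

At the prime $2$ we obtain the summands of the Anderson-Brown-Peterson
splitting, except for the bottom one, from $\HP^r$-bundles with structure group
$SO(3)$. Away from $2$ the same bundles supply generators of the bordism ring,
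and one explicit family of metrics finishes the argument.

MSC-number: 53C21, 57R90
\end{abstract}

\section{Introduction}

We are concerned with the existence of metrics of positive scalar curvature on
a connected closed spin manifold $M$ of dimension $n\ge5$. Let $\Gamma$ be its
fundamental group, and let
$\Omega_n^{spin,+}(B\Gamma)\subset\Omega_n^{spin}(B\Gamma)$ be the subgroup of
classes having a representative with $\scal>0$. The bordism theorem of Gromov
and Lawson \cite{GL} (cf.~\cite[1.5]{RS}) says that $M$ has such a metric
exactly if the class of its classifying map $M\to B\Gamma$ belongs to this
subgroup. By Rosenberg \cite{Ro}, the subgroup is annihilated by the index map
\[
\alpha:\ \Omega_n^{spin}(B\Gamma)\xrightarrow{D}ko_n(B\Gamma)
\xrightarrow{p}KO_n(B\Gamma)\xrightarrow{A}KO_n(C^*_{red}\Gamma).
\]
Here $D$ comes from the Atiyah-Bott-Shapiro map of ring spectra, $p$ is
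periodization, and $A$ is assembly.

The Gromov-Lawson-Rosenberg (GLR) conjecture asserts that $\alpha(M)$ is the
only obstruction. Stolz \cite{St92} proved it for the trivial group, and Schick
\cite{Sch} found a group for which it fails. The main positive result of
Joachim and Schick \cite[2.1]{JS} confirms it when $A$ is injective and
$\dim B\Gamma\le n+4$. This is the theorem we reprove; the counterexamples in
\cite{JS} are independent of it.

Joachim and Schick check that $p$ is injective in this range, and then quote the
theorem of Stolz and Jung that $\Ker D$ consists of classes with $\scal>0$. The
first step is routine, and the difficulty lies in the second. At the prime $2$
it rests on Stolz's papers \cite{St92,St94}. These study $\HP^2$-bundles with
structure group $PSp(3)$ by means of the Adams spectral sequence and a
splitting theory for $\MSpin$-module spectra. Away from $2$, Jung's argument
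remained unpublished. F\"uhring \cite{Fu} gave a proof, using generators found
by Kreck and Stolz \cite[\S4]{KS} and a new geometric homology theory which he
identifies with the fibre of $D$. We know of no other route. It is the one
surveyed in \cite{St22}, and the Stolz-Jung theorem is still quoted for the
existence part of recent results such as \cite{MWXYZ}.

Our proof replaces this whole chain. We allow all the fibres $\HP^r$, and in
return the structure group shrinks to $SO(3)$. The characteristic numbers then
become coefficients of Newton polynomials. At the prime $2$ we do not analyse
the source of the bundle transfer as a spectrum. We only factor the known
summands of $\MSpin$ through it, using Stiefel-Whitney numbers for the
Eilenberg-MacLane summands and Pontryagin numbers mod $2$ for the others. Away
from $2$, the dimension hypothesis makes it unnecessary to identify any
geometric theory with $ko$ or with the fibre of $D$. We compute no spectral
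sequence and need no index theorem for families.

Besides the results of Gromov-Lawson and Rosenberg stated above, we quote the
structure of spin bordism at $2$ and away from $2$ (\ref{ABP}, \ref{away}), two
facts about the Steenrod algebra (\ref{Margolis}), and Baas's bordism with
singularities (\ref{Baas}). None of these four mentions curvature.

Several ideas are borrowed. Using quaternionic projective bundles, and testing
their transfer on primitive cohomology classes, is due to Stolz \cite{St92}.
Finding generators away from $2$ among such bundles is due to Kreck and Stolz
\cite{KS}. The use of manifolds with singularities is due to Jung and
F\"uhring, and Lemma \ref{metric} is a form of F\"uhring's geometric result
(see also Hanke \cite{Ha}). Our proof of that lemma adapts the collapsing
construction of Cheeger and Gromov \cite{CG}. Lemma \ref{joker} is known; see
Baker \cite{Bak}.

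\section{The conjecture in the range $n\ge\dim B\Gamma-4$}

\begin{theorem}[Joachim-Schick]\label{main}
Let $\Gamma$ be a discrete group with an $N$-dimensional model for $B\Gamma$,
and let $n\ge\max(N-4,5)$. Assume that
$A:KO_n(B\Gamma)\to KO_n(C^*_{red}\Gamma)$ is injective. Then a connected
closed spin $n$-manifold $M$ with fundamental group $\Gamma$ carries a metric
with $\scal>0$ if and only if $\alpha(M)=0$.
\end{theorem}

\begin{convention}
We write $\Omega_*$ and $\Omega_*^+$ for $\Omega_*^{spin}$ and
$\Omega_*^{spin,+}$. Spaces are CW-complexes, and homology theories are
additive.
\end{convention}

The substance of the proof is in the next two propositions. They are proved in
Sections \ref{sec:two} and \ref{sec:odd}.

\begin{proposition}\label{two}
There is a map $\varepsilon:ko_{(2)}\to\MSpin_{(2)}$ with $D\varepsilon=\id$
such that for every space $X$
\[
\Omega_n(X)_{(2)}=\varepsilon_*\,ko_n(X)_{(2)}+\Omega_n^+(X)_{(2)}.
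\]
\end{proposition}

\begin{proposition}\label{odd}
If $\dim X\le n+4$ and $\omega\in\Omega_n(X)$ satisfies $pD\omega=0$, then
$2^e\omega\in\Omega_n^+(X)$ for some $e\ge0$.
\end{proposition}

The dimension hypothesis enters only through the following standard lemma.

\begin{lemma}\label{compare}
Let $h\to h'$ be a transformation of homology theories which on coefficients is
injective in all degrees and bijective in degrees $\ge-3$. If $\dim X\le n+4$,
then $h_n(X)\to h'_n(X)$ is injective.
\end{lemma}
\begin{proof}
For the skeleta $X^d$, $d\le n+4$, we have exact sequences
\[
h_{n+1}(X^d,X^{d-1})\to h_n(X^{d-1})\to h_n(X^d)\to h_n(X^d,X^{d-1}).
\]
The outer terms are sums of coefficient groups. The transformation is bijective
on the first, since $n+1-d\ge-3$, and injective on the last. Now use the four
lemma and induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Rosenberg's theorem. Let $\omega\in\Omega_n(B\Gamma)$ be the class
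of $M$, and assume $\alpha(\omega)=0$. By Lemma \ref{compare} the map $p$ is
injective in degree $n$. Hence so is $Ap$, also after localization.

Localize at $2$ and write $\omega=\varepsilon_*y+\omega^+$ as in Proposition
\ref{two}. Since $\alpha(\omega^+)=0$, we get $Ap(y)=0$ and so $y=0$. Thus an
odd multiple of $\omega$ lies in $\Omega_n^+(B\Gamma)$. As $pD\omega=0$,
Proposition \ref{odd} puts $2^e\omega$ into the same subgroup. Therefore
$\omega\in\Omega_n^+(B\Gamma)$, and the bordism theorem provides the metric.
\end{proof}

\begin{corollary}
The GLR-conjecture holds for all groups with $\dim B\Gamma\le9$ and injective
assembly map, and in particular for the trivial group.\hfill$\Box$
\end{corollary}

\section{Quaternionic projective bundles with structure group $SO(3)$}

Let $V\to B$ be an oriented Euclidean $3$-plane bundle. Since $SO(3)$ is the
automorphism group of $\HH$, the sum $\HH_V=\R\oplus V$ is a bundle of
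quaternion algebras. For $r\ge1$ let
\[
\pi:E_r(V)\to B
\]
be the bundle of right quaternionic lines in $\HH_V^{r+1}$. Its structure group
acts isometrically on the fibre $\HP^r$. If $B$ is a closed manifold, then by
O'Neill's formulas a connection metric on $E_r(V)$ with sufficiently small
fibres has $\scal>0$.

Let $\xi$ be the tautological real $4$-plane bundle over $E_r(V)$, and let
$\tau=\Hom_\HH(\xi,\xi^\perp)$ be the tangent bundle along the fibres. We orient
$\xi$ so that right multiplication identifies $\pi^*V$ with $\Lambda^-\xi$. Then
$\Hom_\HH(\xi,\xi)=\R\oplus\Lambda^+\xi$. Taking real parts gives
$\Hom_\HH(\xi,\pi^*\HH_V)\cong\xi^*\cong\xi$, and therefore
\begin{equation}\label{tangent}
\tau\oplus\Lambda^+\xi\oplus\R\cong(r+1)\,\xi .
\end{equation}
In particular the Euler class $z$ of $\xi$ satisfies $z^{r+1}=0$. It generates
the cohomology ring of the fibre, which we orient by $z^r$. So the integral
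$\pi_!$ along the fibres, applied to a polynomial in $z$ over $H^*(B)$, is the
coefficient of $z^r$.

Recall that $w(\Lambda^\pm\xi)=1+w_2(\xi)+w_3(\xi)$. With $w_i=w_i(V)$ we get
\begin{equation}\label{wtau}
w(\tau)=(1+w_2+w_3+z)^{r+1}\big/(1+w_2+w_3).
\end{equation}
Hence $\tau$ is spin for even $r$. Recall also that
$p_1(\Lambda^\pm\xi)=p_1(\xi)\pm2z$. Rationally we may write
$p(\xi)=(1+x^2)(1+y^2)$ and $z=xy$, so that $u:=p_1(V)=(x-y)^2$. The $j$-th
power sum $s_j$ in the Pontryagin classes is then
\begin{equation}\label{stau}
s_j(\tau)=(r+1)(x^{2j}+y^{2j})-(x+y)^{2j}.
\end{equation}
The right hand side is an integral polynomial in $z$ and $u$. For $0\le r\le j$
let $c_{j,r}$ be its coefficient at $z^ru^{j-r}$. Then $c_{j,0}=0$, and
$\pi_!s_j(\tau)=c_{j,r}u^{j-r}$ for $r\ge1$. If $B$ is a closed oriented
manifold of dimension $4(j-r)<4j$, then $s_j(TB)=0$ and so
\begin{equation}\label{snumber}
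s_j[E_r(V)]=c_{j,r}\,\langle u^{j-r},[B]\rangle .
\end{equation}

Let $N_m(e_1,e_2,\dots)$ be the $m$-th power sum, written in the elementary
symmetric functions. Modulo $2$ we have $N_{2m}=N_m^2$ and Newton's formula
\begin{equation}\label{newton}
\sum_{m\ge1}N_m=\frac{e_1+e_3+e_5+\cdots}{1+e_1+e_2+e_3+\cdots}.
\end{equation}
In particular, for odd $m$ the monomial $e_1e_2^{(m-1)/2}$ occurs in $N_m$
mod~$2$. We put $d(m)=\gcd\{\binom mi:0<i<m\}$.

\begin{lemma}\label{pont}
Let $j\ge2$.
\begin{itemize}
\item[{\rm(1)}] The greatest common divisor of $c_{j,1},\dots,c_{j,j}$ divides
$2\,d(2j+1)$.
\item[{\rm(2)}] If $j=am$ with $a=2^i\ge1$ and $m\ge3$ odd, then $c_{j,j-a}$ is
odd.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Put $m=2j+1$. In the coordinates $z,u$ we have
$\partial_z=(x+y)^{-1}(\partial_x+\partial_y)$. Hence
\begin{align*}
(x+y)\sum_rc_{j,r}z^ru^{j-r}
&=(x+y)(1+z\partial_z)(x^{2j}+y^{2j})-(x+y)^m\\
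&=-\sum_{i=2}^{m-2}\binom mi x^iy^{m-i}.
\end{align*}
So a common divisor of the $c_{j,r}$ divides $\binom mi$ for $2\le i\le m-2$.
It then divides $2\binom m2=m(m-1)$ and
$\sum_{i=2}^{m-2}(-1)^ii\binom mi=-m(m-3)$, and hence their sum $2m$. Thus it
divides $2\binom mi$ for all $0<i<m$.

(2) The number $r=j-a$ is even and positive. Modulo $2$, the term
$(x+y)^{2j}=(u+4z)^j$ does not involve $z$, while
$x^{2j}+y^{2j}=N_j(u+2z,z^2)\equiv N_m(u,z^2)^a$ contains
$(uz^{m-1})^a=u^az^r$.
\end{proof}

\begin{lemma}\label{SW}
Let $n\ge8$ not be of the form $2^k\pm1$. There are a primitive class
$\sigma\in H^n(\BSpin;\Z/2)$ and an even $r\ge2$ such that
$\pi_!\sigma(\tau)\ne0$ for the universal bundle $E_r(V)\to BSO(3)$.
\end{lemma}
\begin{proof}
We have $H^*(BSO(3);\Z/2)=\Z/2[w_2,w_3]$, so it suffices to find a monomial in
$\sigma(\tau)$ in which $z$ has exponent $r$. In terms of Stiefel-Whitney roots
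$x_a$, put $\bar s_m=\sum x_a^m$ and $\bar s_{m,m}=\sum_{a<b}x_a^mx_b^m$. The
class $\bar s_m$ is primitive, and squares of primitive classes are primitive.
Write $n=2^im$ with $m$ odd.

\emph{Case $m=1$.} Take $r=n/4$ and $\sigma=w_4^{\,r}$. The class $w_4$ is
primitive in $\BSpin$, and $w_4(\tau)$ restricts to $z$ on a fibre.

\emph{Case $m=2^k+1\ge3$.} Here $i\ge1$. In $\BSpin$ we have $\bar s_m=0$, by
induction from $\bar s_3=0$ and $Sq^{m-1}\bar s_m=\bar s_{2m-1}$. The only
cross term in the coproduct of $\bar s_{m,m}$ is $\bar s_m\otimes\bar s_m$, so
$\sigma=(\bar s_{m,m})^{2^{i-1}}$ is primitive. Modulo the odd Stiefel-Whitney
classes, $\bar s_{m,m}=N_m(w_2,w_4,\dots)$, as one sees by taking the roots
equal in pairs. For even $r$, \eqref{wtau} therefore gives
\[
\bar s_{m,m}(\tau)\equiv N_m(w_2,z)+w_2^m\pmod{w_3}.
\]
So $\sigma(\tau)$ contains $(w_2z^{(m-1)/2})^{2^{i-1}}$. We take
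$r=2^{i-2}(m-1)$, which is even because $n\ne6$.

\emph{All other $m$.} Take $\sigma=(\bar s_m)^{2^i}$ and put $l=(m-3)/2$. By
\eqref{wtau} and \eqref{newton}, for even $r$ the terms of $\bar s_m(\tau)$
which involve $z$ are
\[
\sum_{a+2b=l,\ b>0}\binom{a+b}{b}w_3w_2^az^b .
\]
Since $l+1$ is not a power of $2$, the binary expansion of $l$ contains a $1$
immediately followed by a $0$. Let $b$ be the place value of this $0$. The
number $a=l-2b$ also has a $0$ in that place, so $\binom{a+b}b$ is odd. We take
$r=2^ib$. This can be chosen even unless $i=0$ and $l$ has the binary expansion
$1\dots10$. In that case $n=2l+3$ has the excluded form $2^k-1$.
\end{proof}

We also need spin manifolds over which $u$ has an odd top power.

\begin{lemma}\label{grass}
For even $a\ge2$, the Grassmannian $G_a$ of unoriented $2$-planes in
$\R^{2a+2}$ is a spin $4a$-manifold. If $U$ is its tautological bundle, then
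$V_a=U\oplus\det U$ satisfies $\langle p_1(V_a)^a,[G_a]\rangle=\pm1$.
\end{lemma}
\begin{proof}
We have $TG_a\oplus(U\otimes U)\cong(2a+2)U$ and $w(U\otimes U)=1+w_1(U)^2$.
Hence $w_1(G_a)=0$ and $w_2(G_a)=a\,w_1(U)^2=0$. The space of oriented planes
covers $G_a$ twice, and is a quadric in $\CP^{2a+1}$. There $p_1(V_a)$ becomes
the square of the hyperplane class, whose top power evaluates to~$2$.
\end{proof}

\section{The summands of spin bordism at the prime $2$}\label{sec:two}

In this section spectra are localized at $2$, and (co)homology has coefficients
$\Z/2$ unless stated otherwise. Let $\St$ be the Steenrod algebra and $\St(1)$
the subalgebra generated by $Sq^1$ and $Sq^2$. Let $ko\langle2\rangle$ be the
simply connected cover of $ko$, and put
\[
K_k=\Sigma^{4k}ko\quad(k\text{ even}),\qquad
K_k=\Sigma^{4k-4}ko\langle2\rangle\quad(k\text{ odd}).
\]
Let $\nu_k$ be the number of partitions of $k$ into parts $\ge2$.

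\begin{theorem}[Anderson-Brown-Peterson \cite{ABP}, Stong \cite{Sto}]\label{ABP}
There is an equivalence $\MSpin\simeq ko\vee K\vee Z$ whose first component is
$D$. Here $K$ is a wedge of $\nu_k$ copies of $K_k$ for each $k\ge2$, and $Z$
is a wedge of suspensions of $H\Z/2$. Moreover
$H^*ko=\St\otimes_{\St(1)}\Z/2$ and
$H^*ko\langle2\rangle=\Sigma^2\St/\St Sq^3$.
\end{theorem}

\begin{theorem}[Adams-Margolis \cite{AM}, Margolis \cite{Ma}]\label{Margolis}
The module $\St$ is injective among graded $\St$-modules which are bounded
below. If $E$ is a spectrum which is bounded below and of finite type, every
$\St$-linear map $H^*E\to\Sigma^j\St$ is induced by a map $\Sigma^jH\Z/2\to E$.
\end{theorem}

Let $\varepsilon:ko\to\MSpin$ be the inclusion of the first summand. A homology
class $b$ of $\MSpin$ has characteristic numbers $c[b]$: pass to $\BSpin$ by
the Thom isomorphism and evaluate the class $c$ of the negative of the
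universal bundle. For Hurewicz images of manifolds these are the tangential
numbers.

For even $r$, the fibrewise Pontryagin-Thom construction on the universal
bundle $E_r(V)$ gives the transfer $t_r:\Sigma^{4r}BSO(3)_+\to\MSpin$
(cf.~\cite{St92}). It satisfies
\begin{equation}\label{transfer}
c[t_{r*}b]=\langle\pi_!c(\tau),b\rangle
\end{equation}
for homology classes $b$ of $BSO(3)$ with coefficients $\Z/2$ or $\Z_{(2)}$.
Let $t$ be the wedge of these maps. Writing a dot for the product in $\MSpin$,
we set
\[
T=\id\cdot\,t:\ \MSpin\wedge Y\to\MSpin,\qquad
Y=\bigvee_{r=2,4,6,\dots}\Sigma^{4r}BSO(3)_+ .
\]
On bordism over $X$, the map $T$ replaces a spin manifold $B\to X$ with a bundle
$V$ by $E_r(V)\to B\to X$. Its image therefore lies in $\Omega_*^+(X)_{(2)}$.

We call a map to $\MSpin$ \emph{positive} if it factors through $T$. Wedges of
positive maps are positive, and if $g$ is positive then so is $f\cdot g$ for
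any map $f$ to $\MSpin$. Our aim is to replace the inclusions of $Z$ and $K$ by
positive maps. We begin with $Z$.

\begin{lemma}\label{EM}
There is a positive map $g_Z:Z\to\MSpin$ which agrees with the inclusion in
cohomology.
\end{lemma}
\begin{proof}
We first show that $\Image T_*=\Ker D_*$ in $H_*\MSpin$. The module $H^*ko$ is
generated in degree $0$, and $H^0Y=0$. So $Dt$ is zero in cohomology, and the
ideal $\Image T_*$ generated by $\Image t_*$ lies in $\Ker D_*$.

Recall that $H^*\BSpin$ is a quotient of $H^*BO$, and is polynomial on the
$w_n$ with $n\ge4$, $n\ne2^k+1$. Thus $H_*\MSpin\cong H_*\BSpin$ is a Hopf
subalgebra of the polynomial algebra $H_*BO$. By Borel's structure theorem it
is polynomial, and by its Poincar\'e series it has one generator in each of the
same degrees. Primitive classes vanish on decomposables. Hence, by Lemma
\ref{SW} and \eqref{transfer}, all generators can be chosen in $\Image T_*$
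except those of degrees $4$, $6$ and $2^k-1$ ($k\ge3$). These are the degrees
of the generators of the polynomial algebra
$H_*ko=\Z/2[\zeta_1^4,\zeta_2^2,\zeta_3,\dots]$. Since $D_*$ is onto, counting
dimensions gives $\Image T_*=\Ker D_*$.

Now let $i:\Sigma^jH\Z/2\to\MSpin$ be one of the summands of $Z$. As $Di=0$,
the map $i^*$ vanishes on $\Image D^*=\Ker T^*$. It thus induces a map
$\Image T^*\to\Sigma^j\St$. By Theorem \ref{Margolis} this extends over
$H^*(\MSpin\wedge Y)$, and the extension is induced by some
$f:\Sigma^jH\Z/2\to\MSpin\wedge Y$. Then $(Tf)^*=i^*$, and we let $g_Z$ be the
wedge of the maps $Tf$.
\end{proof}

For $K$ we use that $ko\langle2\rangle$ comes from the bottom cells of $BSO(3)$.
As $BSO(3)$ is simply connected, the $KO$-class $V-3$ lifts to a map
$v:\Sigma^\infty BSO(3)\to ko\langle2\rangle$. It pulls the bottom cohomology
class back to $w_2$.

\begin{lemma}\label{joker}
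There is a subcomplex $J$ of $\Sigma^\infty BSO(3)$ such that the $ko$-linear
extension $ko\wedge J\to ko\langle2\rangle$ of $v|J$ is an equivalence. The
class $p_1$ takes an odd value on a generator $e$ of
$H_4(J;\Z_{(2)})\cong\Z_{(2)}$.
\end{lemma}
\begin{proof}
Take a minimal $2$-local cell structure, whose cells form a basis of mod $2$
homology. Let $J$ consist of the $5$-skeleton and one $6$-cell on which $w_3^2$
is non-zero. Then $H^*J$ has the basis
\[
w_2,\quad w_3=Sq^1w_2,\quad w_2^2=Sq^2w_2,\quad w_2w_3=Sq^2w_3,\quad
w_3^2=Sq^2w_2^2,
\]
and $Sq^3w_2=0$. So $H^*J$ is the five-dimensional module
$\Sigma^2\St(1)/\St(1)Sq^3$, and
$H^*(ko\wedge J)\cong\St\otimes_{\St(1)}H^*J\cong H^*ko\langle2\rangle$. Our
map hits the generator of this cyclic module. It is therefore onto in
cohomology, hence bijective, hence an equivalence.

The $3$-cell has non-zero boundary, so the $4$-cell is an integral cycle $e$.
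Finally $p_1\equiv w_2^2$ mod $2$.
\end{proof}

Modulo torsion, $H_{4k}(K_k;\Z_{(2)})$ is free of rank one. Let $[K_k]$ be a
generator. For $k=1$ we can take $v_*e$.

\begin{lemma}\label{product}
There are maps $K_{i+j}\to K_i\wedge K_j$ which, modulo torsion, send
$[K_{i+j}]$ to an odd multiple of $[K_i]\times[K_j]$.
\end{lemma}
\begin{proof}
If $i$ or $j$ is even, use the unit of $ko$. Otherwise we may desuspend and
assume $i=j=1$. The spin manifold $G_2$ with two copies of the bundle $V_2$
defines the first map in
\[
S^8\to\MSpin\wedge BSO(3)\wedge BSO(3)
\xrightarrow{D\wedge v\wedge v}ko\wedge K_1\wedge K_1\to K_1\wedge K_1 .
\]
The last map is the action of $ko$. The group
$H_8(BSO(3)\wedge BSO(3);\Q)$ is spanned by $e\times e$, and there is no lower
rational homology. So the Hurewicz image of the composite is
$\lambda\,[K_1]\times[K_1]$ modulo torsion, where
$\lambda\langle p_1,e\rangle^2=\langle p_1(V_2)^2,[G_2]\rangle=\pm1$. Thus
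$\lambda$ is odd. Now extend $ko$-linearly to $K_2=\Sigma^8ko$.
\end{proof}

Let $R$ be the graded dual of $\Z/2[p_1,p_2,\dots]$, where $\deg p_j=j$, with
the product given by the Whitney sum formula. This is a polynomial ring with
one generator in each degree $j\ge1$, and any element of degree $j$ on which
$s_j$ is non-zero can serve as that generator. For $g:K_k\to\MSpin$, the
Pontryagin numbers of $g_*[K_k]$ lie in $\Z_{(2)}$. Their residues mod $2$
define an element $\rho(g)\in R_k$, which is additive in $g$. We use the same
notation for the Pontryagin numbers mod $2$ of an oriented manifold.

\begin{lemma}\label{enough}
For each $k\ge2$ there are $\nu_k$ positive maps $g:K_k\to\MSpin$ whose
invariants $\rho(g)$ are linearly independent.
\end{lemma}
\begin{proof}
For $j\ge2$ write $j=am$, with $a$ a power of $2$ and $m$ odd. We regard closed
spin manifolds as maps from spheres to $\MSpin$, and define positive maps
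$g_j:K_j\to\MSpin$ by
\[
g_j=\begin{cases}
\varepsilon\cdot\bigl(t_{j-1}|\,\Sigma^{4j-4}J\bigr)&\text{if }a=1,\\
\varepsilon\cdot[E_{j-a}(V_a)]&\text{if }a>1,\ m>1,\\
\varepsilon\cdot[\HP^j]&\text{if }m=1.
\end{cases}
\]
The first line uses Lemma \ref{joker}, the second Lemma \ref{grass}. In these
two cases the $s_j$-number is $c_{j,j-1}\langle p_1,e\rangle$ and
$\pm c_{j,j-a}$ respectively, by \eqref{transfer} and \eqref{snumber}. It is
odd by Lemma \ref{pont}(2), so $\rho(g_j)$ is a generator of $R$.

In the third case, $w(\HP^j)=(1+z)^{j+1}$ is obtained from $w(\CP^j)$ by
doubling degrees. So $\HP^j$ has the Stiefel-Whitney numbers of
$\CP^j\times\CP^j$, and $p_i\equiv w_{2i}^2$ gives $\rho(g_j)=\rho(\CP^j)^2$.
Since $s_{j/2}[\CP^j]=j+1$ is odd, $\rho(g_j)$ is the square of a generator of
degree $j/2$. This degree is a power of $2$, and so does not occur in the first
two cases.

Hence $\rho(g_2),\rho(g_3),\dots$ are algebraically independent. For a partition
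$k=j_1+\dots+j_l$ into parts $\ge2$, Lemma \ref{product} yields a positive map
\[
K_k\to K_{j_1}\wedge\dots\wedge K_{j_l}
\xrightarrow{g_{j_1}\cdot\ldots\cdot g_{j_l}}\MSpin .
\]
Its invariant is the monomial $\rho(g_{j_1})\cdots\rho(g_{j_l})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
The module $H^*K_k$ is generated by one class $\iota_k$, of degree $4k$ or
$4k-2$. A map $g:K_k\to\MSpin$ has $\nu_k$ components $K_k\to K_k$. Let
$\delta(g)\in(\Z/2)^{\nu_k}$ record their effect on $\iota_k$.

We claim that $\delta(g)=0$ implies $\rho(g)=0$. The component of $g$ in $Z$
contributes nothing to the Pontryagin numbers, since $Z$ is rationally trivial.
Every component $K_k\to K_l$ ($l\ge0$) is zero on $H^{4k}$. Indeed, for $l<k$
it kills $\iota_l$ for degree reasons, for $l=k$ it kills $\iota_l$ by
assumption, and for $l>k$ we have $H^{4k}K_l=0$. So these components contribute
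even numbers, which proves the claim.

Both $\delta$ and $\rho$ are additive. Hence, for the maps $g$ of Lemma
\ref{enough}, the vectors $\delta(g)$ form a basis of $(\Z/2)^{\nu_k}$. Let
$g_K:K\to\MSpin$ be the wedge of all these maps. Its component $K\to K$ induces
a bijection on $\Z/2\otimes_\St H^*K$, which has the copies of the $\iota_k$ as
a basis. It is therefore onto on $H^*K$, and bijective since $K$ has finite
type. The maps $\varepsilon$ and $g_Z$ agree with the inclusions in cohomology,
so
\[
(\varepsilon,g_K,g_Z):\ ko\vee K\vee Z\to\MSpin
\]
is a cohomology isomorphism, and thus an equivalence. As $g_K$ and $g_Z$ are
positive, the proposition follows by smashing with $X_+$.
\end{proof}

\section{Collapsing the singular strata away from $2$}\label{sec:odd}

Let $\kappa\in\Omega_4$ be the class of the K3 surface. Its index generates
$KO_4$, and we write $KO_*\half=\Z\half[\kappa^{\pm1}]$.

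\begin{theorem}\label{away}\
\begin{itemize}
\item[{\rm(1)}] {\rm(Milnor, Novikov; see \cite{Sto}.)} The $s_j$-number of a
closed oriented $4j$-manifold is divisible by $d(2j+1)$. The ring
$\Omega_*\half\cong\Omega_*^{SO}\half$ is polynomial on $\kappa$ and any
classes $P_j$ of dimension $4j$, $j\ge2$, for which $s_j[P_j]/d(2j+1)$ is a
unit in $\Z\half$.
\item[{\rm(2)}] {\rm(Conner-Floyd isomorphism; see \cite{HH}.)} The map $pD$
induces an isomorphism
$\Omega_*(X)\otimes_{\Omega_*}KO_*\half\cong KO_*(X)\half$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{generators}
The generators $P_j$, $j\ge2$, can be chosen to be closed spin manifolds with
$\scal>0$.
\end{lemma}
\begin{proof}
For $1\le r\le j$, let $V$ be the adjoint bundle of the Hopf $Sp(1)$-bundle over
$\HP^{j-r}$. Then $p_1(V)$ is four times a generator. The manifold $E_r(V)$ is
$3$-connected, hence spin, and $s_j[E_r(V)]=\pm4^{j-r}c_{j,r}$ by
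\eqref{snumber}. By Lemma \ref{pont}(1) and Theorem \ref{away}(1), the greatest
common divisor of these numbers is $d(2j+1)$ times a power of $2$. It is the
$s_j$-number of a disjoint union of suitably oriented copies of the $E_r(V)$.
\end{proof}

We use bordism with singularities of the types $P_2,\dots,P_k$ in the following
form. Write $P_I=\prod_{i\in I}P_i$.

\begin{theorem}[Baas \cite{Baa}; cf.~{\cite[Ch.~1]{Bo}}]\label{Baas}
There are homology theories $h^{(1)}=\Omega$, $h^{(2)}$, $h^{(3)},\dots$ with
values in $\Omega_*$-modules, and natural long exact sequences
\[
\cdots\to h^{(k-1)}_{n-4k}(X)\xrightarrow{\cdot P_k}h^{(k-1)}_n(X)\to
h^{(k)}_n(X)\to h^{(k-1)}_{n-4k-1}(X)\to\cdots .
\]
If a closed spin manifold $M\to X$ is zero in $h^{(k)}_*(X)$, there is a
compact spin manifold with corners $W\to X$ with faces
$M,\partial_2W,\dots,\partial_kW$, where $M$ is disjoint from the other faces,
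together with decompositions $\bigcap_{i\in I}\partial_iW=W_I\times P_I$ which
are compatible with inclusions of index sets.
\end{theorem}

As usual, the faces are given collars $C_i=\partial_iW\times[0,1)$, away from
$M$, which respect these decompositions. Thus
$\bigcap_{i\in I}C_i=B_I\times P_I$ with $B_I=W_I\times[0,1)^I$. For
$I\subset I'$, the inclusion of these sets is the product of $\id_{P_I}$ with an
open embedding $B_{I'}\times P_{I'\setminus I}\subset B_I$. We put
$B_\emptyset=W$.

\begin{lemma}\label{metric}
The kernel of $\Omega_n(X)\to h^{(k)}_n(X)$ is contained in $\Omega_n^+(X)$.
\end{lemma}
\begin{proof}
Let $M$ and $W$ be as above, and let $\theta_i$ be the collar coordinate of
$C_i$, extended by $1$. On $B_I\times P_I$ all the $\theta_i$ are functions on
$B_I$. Choose metrics $g_i$ on $P_i$ with $\scal>0$, and arbitrary metrics
$\gamma_I$ on $B_I$. Let $\psi:[0,1]\to[0,1]$ be smooth, equal to $1$ on
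$[0,\frac23]$ and to $0$ near $1$. Then
\[
g=\sum_I\ \prod_{i\in I}\psi(\theta_i)\prod_{i\notin I}(1-\psi(\theta_i))\,
\Bigl(\gamma_I+\sum_{i\in I}g_i\Bigr)
\]
is a metric on $W$. Where $\theta_i<\frac23$ for all $i\in I$, only index sets
containing $I$ contribute. There $g$ is the product of $\sum_{i\in I}g_i$ with a
metric on an open part of $B_I$.

Choose a smooth function $\chi$ on $[0,1]$ with $\chi(0)=2$, $\chi'<0$ on
$[0,\frac12)$ and $\chi=0$ on $[\frac12,1]$. Put $\chi_i=\chi(\theta_i)$. Then
$1$ is a regular value of $\sum\chi_i$, and $\{\sum\chi_i\le1\}$ is a spin
bordism over $X$ from $M$ to the closed hypersurface $M'=\{\sum\chi_i=1\}$. On
$M'$ consider the metrics
\[
g(\lambda)=g|_{M'}+\sum_i(e^{-2\lambda\chi_i}-1)\,g_i,\qquad\lambda\ge0 .
\]
Given a point of $M'$, let $I$ be the set of those $i$ with $\theta_i<\frac23$
at this point. Nearby the other $\chi_i$ vanish, and $M'$ is the product of
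$P_I$ with a hypersurface in $B_I$. So there
$g(\lambda)=\gamma+\sum_{i\in I}e^{-2\lambda\chi_i}g_i$, where the metric
$\gamma$ and the functions $\chi_i$ live on that hypersurface and do not depend
on $\lambda$. With $n_i=\dim P_i$ and sums over $I$, the formula for warped
products reads
\begin{multline*}
\scal g(\lambda)=\scal\gamma+\sum e^{2\lambda\chi_i}\scal g_i
+2\lambda\sum n_i\Delta_\gamma\chi_i\\
-\lambda^2\Bigl(\bigl|\textstyle\sum n_i\,d\chi_i\bigr|_\gamma^2
+\sum n_i|d\chi_i|_\gamma^2\Bigr).
\end{multline*}
At every point of $M'$ some $\chi_i$ is at least $1/k$. By compactness there are
constants $c,C>0$ with
$\scal g(\lambda)\ge c\,e^{2\lambda/k}-C(1+\lambda^2)$ on all of $M'$. This is
positive for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{odd}]
Let $h=\varinjlim_kh^{(k)}\half$. The $P_j$ form a regular sequence in
$\Omega_*\half$, so by the exact sequences of Theorem \ref{Baas} the
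coefficients of $h$ are $\Z\half[\kappa]$. Multiplication by $\kappa$ is thus a
transformation $h_*\to h_{*+4}$ to which Lemma \ref{compare} applies. It is
injective on $h_q(X)$ for all $q\ge n$.

The $P_j$ have $\scal>0$ and hence index zero. So $KO_*\half$ is obtained from
$\Omega_*\half$ by dividing out the $P_j$ and inverting $\kappa$. By Theorem
\ref{away}(2), the assumption $pD\omega=0$ implies
\[
\kappa^l\omega\in\sum_jP_j\cdot\Omega_*(X)\half\qquad\text{for some }l\ge0 .
\]
Therefore $\kappa^l\omega$ vanishes in $h_{n+4l}(X)$, and by injectivity
$\omega$ vanishes in $h_n(X)$. This means that some $2^e\omega$ vanishes in
some $h_n^{(k)}(X)$. Lemma \ref{metric} completes the proof.
\end{proof}

\begin{remark}
With one more input, the argument gives the Stolz-Jung inclusion
$\Ker D\subset\Omega_n^+(X)$ for every $X$. Away from $2$, apply Proposition
\ref{odd} to the $(n+1)$-skeleton, which has the same $\Omega_n$ and $ko_n$ as
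$X$. At $2$, use Stolz's observation \cite{St92} that for a spin bundle with
fibrewise $\scal>0$, the index theorem for families makes $D$ vanish on the
image of the transfer. Then $\omega=\varepsilon_*y+T_*\omega'$ and $D\omega=0$
force $y=0$. We do not recover Stolz's sharper result that at the prime $2$ the
single fibre $\HP^2$ suffices; Theorem \ref{main} does not need it.
\end{remark}

\end{document}
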